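\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Subvarieties in a sphere class]{$J$-holomorphic subvarieties in a sphere class: a short proof of Zhang's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W. Zhang showed that, for every tamed almost complex structure, the subvarieties in a sphere class behave like linear systems. The moduli space is a point for an exceptional class of an irrational ruled surface, the base surface for its fiber class, and a projective space for a primitive class of a smooth rational curve in a rational surface. We give a short proof of these results, based on Gromov's existence theorem for rational curves and the light cone lemma.
\end{abstract}
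\maketitle

\tableofcontents

\section{Introduction}
This paper concerns the moduli space $\mathcal M_e$ of $J$-holomorphic subvarieties in a class $e$ of a closed $4$-manifold $M$. The almost complex structure $J$ is tamed by a symplectic form $\omega$, and no genericity is assumed. We identify homology with cohomology by Poincar\'e duality, write $K$ for the canonical class, and put
$$g_J(e)=\tfrac12(e^2+K\cdot e)+1.$$
A {\it sphere class} is the class of a smoothly embedded sphere for which $g_J$ vanishes. It is {\it exceptional} if its square is $-1$.

The main result of Zhang \cite{Z} determines $\mathcal M_e$ for sphere classes. It has three parts, Theorems 1.1--1.3 of that paper, and we prove all three. (The case study of tori in \cite{Z} is a separate matter, which we do not treat.) In the first two parts $M$ is an {\it irrational ruled surface}, that is, it is diffeomorphic to a blowup of an $S^2$-bundle over a surface $\Sigma_h$ of genus $h\ge1$. The only sphere class of square zero is then the positive fiber class $T$.

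\begin{theorem}\label{intro1}
Let $J$ be any tamed almost complex structure on an irrational ruled surface. Each exceptional class contains exactly one subvariety, and its components are smooth rational curves of negative square.
\end{theorem}

\begin{theorem}\label{intro2}
Let $J$ be any tamed almost complex structure on an irrational ruled surface $M$ of base genus $h$. Then
\begin{enumerate}
\item each point of $M$ lies on exactly one element of $\mathcal M_T$;
\item $\mathcal M_T$ is homeomorphic to $\Sigma_h$, and only finitely many of its elements are reducible;
\item each irreducible rational curve is a component of an element of $\mathcal M_T$.
\end{enumerate}
\end{theorem}

The key point in \cite{Z} is that $T$ is {\it $J$-nef}, meaning that it pairs non-negatively with every subvariety. This is proved there by Seiberg--Witten wall crossing. We observe that it follows at once from Gromov compactness. A curve pairing negatively with $T$ is a component of a genus zero stable curve, so it is rational; but a rational curve has degree zero over $\Sigma_h$. Wall crossing is used again in \cite{Z} to find a $J$-holomorphic section that parametrizes $\mathcal M_T$. We need only local sections, and these are small disks.

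In the third part $M$ is a {\it rational surface}, that is, it is diffeomorphic to $S^2\times S^2$ or to $\mathbb CP^2\#k\overline{\mathbb CP^2}$.

\begin{theorem}\label{intro3}
Let $J$ be any tamed almost complex structure on a rational surface, and let $C$ be a smooth $J$-holomorphic sphere whose class $e$ is primitive. Then $\mathcal M_e$ is homeomorphic to $\mathbb CP^l$, with $l=\max\{0,e^2+1\}$.
\end{theorem}

We keep Zhang's idea of finding a nef sphere class that meets $e$ once, choosing a smooth sphere $S$ in the sum of the two classes, and mapping $\mathcal M_e$ to $\Sym^lS$. In \cite[Lemma 4.3]{Z}, the nef class is found by a case analysis of Cremona types and negative curves, continuing one in \cite{LZ-generic}. Here we take a sphere class that meets $e$ once, nef or not, and keep the component of a representative that passes through a general point.

The proofs in \cite{Z} also rest on the genus and dimension bounds for nef classes due to Li and Zhang \cite{LZ-generic,LZrc}. We replace this theory by three short lemmas. Lemma \ref{connected} is borrowed from algebraic geometry, where it is Ramanujam's numerical connectedness of nef and big divisors together with Zariski's lemma; see \cite{BHPV}. Lemma \ref{tree} is the classical contraction of a degenerate fiber, in a numerical form which is also one of the moves in \cite{LZrc}. Lemma \ref{smooth} is a case of \cite[Proposition 4.5]{LZ-generic}, proved by counting points. The cancellation of common components, and the use of $T=E+(T-E)$ for Theorem \ref{intro1}, are taken from \cite{Z}. Minimal ruled surfaces were treated earlier by McDuff \cite{Mc2}; for later work on degenerate fibers and applications see \cite{BL,LN}.

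No result of \cite{Z,LZ-generic,LZrc} is assumed. The standard facts we use are stated in Section 2. Seiberg--Witten theory is present only behind the classification of symplectic forms on ruled surfaces, which is needed, as in \cite{Z}, because the hypotheses on $M$ are smooth rather than symplectic.

\section{$J$-holomorphic subvarieties}
Throughout, $M$ is a rational or ruled surface, oriented by $J$. Thus $b^+(M)=1$ and $H^2(M,\mathbb Z)$ is torsion free.

\subsection{Subvarieties and their moduli space}
An {\it irreducible curve} is the image of a somewhere injective $J$-holomorphic map from a closed connected Riemann surface. It is {\it rational} if that surface is a sphere. A {\it subvariety} is a finite sum $\Theta=\sum m_iC_i$ of distinct irreducible curves with positive integer multiplicities, and $|\Theta|=\bigcup C_i$ is its support. We call it {\it reducible} if $\sum m_i>1$. A nonempty subvariety has positive $\omega$-area.

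Convergence in $\mathcal M_e$ means Hausdorff convergence of supports together with convergence of $\int_\Theta\nu$ for every smooth $2$-form $\nu$. This topology is metrizable, since the area is fixed and so countably many $\nu$ suffice. The space $\mathcal M_e$ is compact by Gromov compactness \cite[Proposition 3.1]{T1}.

We use the following local facts; see \cite{MW} and \cite[Appendix E]{MS}.
\begin{itemize}
\item {\it Positivity of intersections.} Distinct irreducible curves meet in finitely many points. Each contributes a positive local index $(C\cdot C')_p$, which is $1$ exactly when both curves are smooth and transverse at $p$.
\item {\it Adjunction.} An irreducible curve $C$ has $g_J([C])\ge0$, with equality exactly when it is an embedded sphere.
\item {\it The Micallef--White theorem.} For finitely many germs of $J$-holomorphic curves at a point, there is an oriented $C^1$ chart in which all of them are holomorphic curves in $\mathbb C^2$.
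\end{itemize}
Also, every complex tangent line is tangent to a small embedded $J$-holomorphic disk \cite{NW}.

\subsection{Symplectic spheres}
A {\it symplectic sphere class} is the class of an embedded sphere which is symplectic for some form joined to $\omega$ by a path of symplectic forms. Such a class has $g_J=0$. All the closed curves we construct come from the following theorem.

\begin{theorem}[Gromov, McDuff \cite{Gr,McD}]\label{exist}
Let $a$ be a symplectic sphere class with $a^2\ge-1$. Any $a^2+1$ points of $M$ lie on a subvariety in class $a$ whose components are all rational.
\end{theorem}

We recall the reason. Make the given sphere holomorphic for an auxiliary almost complex structure. It is then the only stable curve in its class through $a^2+1$ of its own points, and it is automatically regular. So the genus zero Gromov--Witten invariant is nonzero, and Gromov compactness gives the statement for every tamed $J$; see \cite{MS}.

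We also need two classification results. The first is \cite[Theorems 1.1 and 1.4]{McD}; for the second see \cite{LM,LL95,LL}.

\begin{theorem}\label{classify}
\leavevmode
\begin{enumerate}
\item Let $C\subset M$ be an embedded symplectic sphere with $C^2>0$. After blowing down disjoint symplectic $(-1)$-spheres in $M\setminus C$, the sphere $C$ becomes a line or a conic in $\mathbb CP^2$, or a section of an $S^2$-bundle over $S^2$ with symplectic fibers.
\item An irrational ruled surface with any symplectic form is a symplectic blowup of an $S^2$-bundle over $\Sigma_h$ with symplectic fibers.
\end{enumerate}
\end{theorem}

By deforming the symplectic form, the blowups can be made small and their centers can be moved to general position. Hence in (1) the line or fiber class is a symplectic sphere class of $M$. In (2) the same holds for $T$, for the classes $E_1,\dots,E_k$ of the blowups, and for the classes $T-E_i$.

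\subsection{$J$-nef classes}
Since $b^+=1$, we have the {\it light cone lemma}: if real classes satisfy $a\neq0$, $a^2\ge0$ and $a\cdot v=0$, then $v^2\le0$, with equality only if $v$ is a multiple of $a$. When $a^2>0$, equality thus forces $v=0$.

\begin{lemma}\label{connected}
Let $e$ be $J$-nef, and suppose that $e^2>0$, or that $e^2=0$ and $e$ is primitive. If $A$ and $X$ are nonempty subvarieties with $A+X\in\mathcal M_e$, then $A\cdot X\ge1$.
\end{lemma}
\begin{proof}
If $e^2>0$, write $[A]=te+v$ with $v\cdot e=0$. Nefness gives $0\le t\le1$, so
$$A\cdot X=t(1-t)e^2-v^2\ge0.$$
Equality would force $v=0$ and $t\in\{0,1\}$, and then $A$ or $X$ would have zero area.

If $e^2=0$, nefness gives $A\cdot e=0$, so $A\cdot X=-A^2\ge0$. Equality would force $[A]=te$, where $0<t<1$ by area. This is impossible for primitive $e$.
\end{proof}

\begin{lemma}\label{smooth}
A $J$-nef symplectic sphere class $s$ with $s^2>0$ contains a smooth $J$-holomorphic sphere.
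\end{lemma}
\begin{proof}
We choose $s^2+1$ distinct points, one at a time, so that no irreducible curve $D$ contains more than $\max\{0,D^2+1\}$ of them. At each step it suffices to avoid the curves $D$ that contain more than $D^2$ of the earlier points. By positivity of intersections, such a curve is determined by its class and by the earlier points it contains. So there are only countably many, and they do not cover $M$.

Theorem \ref{exist} gives $\Theta\in\mathcal M_s$ through the chosen points. Suppose it is reducible. For each component $D$, Lemma \ref{connected} gives $D\cdot(\Theta-D)\ge1$, so $\max\{0,D^2+1\}\le s\cdot D$. Then $\Theta$ contains at most $\sum_Ds\cdot D\le s^2$ of the points, a contradiction. Hence $\Theta$ is an irreducible curve, and it is an embedded sphere by adjunction.
\end{proof}

\subsection{Intersection of subvarieties}
We record two properties of local indices, which we extend bilinearly to subvarieties.

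\begin{lemma}\label{contact}
Let $S$ be a smooth curve and let $X,X'$ be subvarieties, no two of the three having a common component. If $(X\cdot S)_p=(X'\cdot S)_p=d$, then $(X\cdot X')_p\ge d$.
\end{lemma}
\begin{proof}
By the Micallef--White theorem we may assume that, near $p$, we have $S=\{w=0\}\subset\mathbb C^2$ and that $X,X'$ are the divisors of holomorphic functions $u,u'$. Both functions lie in the ideal $(w,z^d)$, so $\dim\mathcal O/(u,u')\ge d$.
\end{proof}

\begin{lemma}\label{continuous}
Let $\Delta$ be a compact embedded $J$-holomorphic disk, and suppose $\Theta\in\mathcal M_e$ misses $\partial\Delta$. Then every $\Theta'$ near $\Theta$ misses $\partial\Delta$, and $\Theta'\cdot\Delta=\Theta\cdot\Delta$.
\end{lemma}
\begin{proof}
Take a closed tubular neighborhood $\Delta\times\mathbb D$ and a closed collar $N$ of $\partial\Delta$ such that $\Theta$ misses $N\times\mathbb D$. Nearby $\Theta'$ miss it too. Let $\nu$ be the pullback of a bump form of integral $1$ on $\mathbb D$, cut off to zero within $N\times\mathbb D$. Then the integer $\Theta'\cdot\Delta$ equals $\int_{\Theta'}\nu$, which is continuous in $\Theta'$.
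\end{proof}

\section{Irrational ruled surfaces}
We first describe the moduli space of a nef class of square zero, on a rational or ruled surface. Then we check that the fiber class of an irrational ruled surface is nef.

\subsection{Nef classes of square zero}
In this subsection $T$ is any $J$-nef symplectic sphere class with $T^2=0$, and the elements of $\mathcal M_T$ are called {\it fibers}. We have $K\cdot T=-2$. The class $T$ is primitive, since otherwise $T=2a$ with $a^2+K\cdot a$ odd.

\begin{prop}\label{fibers}
Each point lies on exactly one fiber, and only finitely many fibers are reducible. Every irreducible curve $D$ with $T\cdot D=0$ is a component of a fiber.
\end{prop}
\begin{proof}
Theorem \ref{exist} gives a fiber through each point. Write two distinct fibers as $A+X$ and $A+X'$, where $X$ and $X'$ have no common component. Then $X$ and $X'$ are homologous and nonempty, and $T\cdot X=0$ by nefness. Hence
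$$0\le X\cdot X'=X^2=-A\cdot X.$$
By Lemma \ref{connected}, $A$ is empty. So $X\cdot X'=0$ and the fibers are disjoint.

A component $D$ of a reducible fiber $\Theta$ satisfies
\begin{equation}\label{negative}
D^2=-D\cdot(\Theta-D)<0.
\end{equation}
Choosing one component from each reducible fiber gives orthogonal classes of negative square. So there are at most $b_2(M)$ reducible fibers.

Finally, if $T\cdot D=0$, the fiber through a point of $D$ contains $D$ by positivity of intersections.
\end{proof}

\begin{lemma}\label{tree}
Every fiber is a tree of embedded spheres and has a component of multiplicity one.
\end{lemma}
\begin{proof}
By adjunction and positivity of intersections, it suffices to prove the following statement about classes. {\it Suppose $T=\sum_{i=1}^rm_ic_i$, with positive integers $m_i$ and integral classes $c_i$ such that
$$\omega(c_i)>0,\qquad T\cdot c_i=0,\qquad g_J(c_i)\ge0,\qquad c_i\cdot c_j\ge0\quad(i\ne j).$$
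Then some $m_i$ is $1$, every $g_J(c_i)$ is $0$, and the graph with $c_i\cdot c_j$ edges between distinct vertices $i,j$ is a tree.}

For $r=1$ this holds because $T$ is primitive. Let $r>1$. Since $0<\omega(c_i)<\omega(T)$, no $c_i$ is a multiple of $T$, so all $c_i^2<0$. Since $K\cdot T<0$, we may assume $K\cdot c_r<0$. Then $g_J(c_r)\ge0$ forces $c_r^2=K\cdot c_r=-1$ and $g_J(c_r)=0$. For $i<r$ put $a_i=c_i\cdot c_r$ and $c_i'=c_i+a_ic_r$. The equation $T\cdot c_r=0$ reads $m_r=\sum_{i<r}m_ia_i$. Thus
$$T=\sum_{i<r}m_ic_i',\qquad c_i'\cdot c_j'=c_i\cdot c_j+a_ia_j,\qquad g_J(c_i')=g_J(c_i)+\binom{a_i}2,$$
and the classes $c_i'$ satisfy the hypotheses.

By induction some $m_i$ is $1$, all $g_J(c_i)$ vanish, all $a_i$ are $0$ or $1$, and the graph of the $c_i'$ is a tree. At least one $a_i$ equals $1$ since $m_r>0$, and at most two do since a tree has no triangle. So the graph of the $c_i$ is obtained from this tree by adding a leaf or subdividing an edge.
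\end{proof}

\begin{theorem}\label{base}
$\mathcal M_T$ is a closed connected orientable surface with first Betti number $b_1(M)$.
\end{theorem}
\begin{proof}
Let $f:M\to\mathcal M_T$ send a point to the fiber through it. This map is onto. Its graph is closed and $\mathcal M_T$ is compact, so it is continuous.

Given a fiber $\Theta$, take a small compact $J$-holomorphic disk $\Delta$ which meets $|\Theta|$ only at its center, transversally, at a smooth point of $|\Theta|$ on a component of multiplicity one. By Lemma \ref{continuous}, each fiber in an open neighborhood $U$ of $\Theta$ meets $\Delta$ in exactly one point, which is interior. So $f$ maps the open subset $\Delta\cap f^{-1}(U)$ of the interior of $\Delta$ bijectively onto $U$. This bijection is a closed map because $\Delta$ is compact, so it is a chart. Thus $\mathcal M_T$ is a closed connected surface.

By Lemma \ref{tree}, the point preimages of $f$ are connected and have $H^1=0$. The Vietoris--Begle theorem \cite[Theorem 6.9.15]{Sp} says that such a surjection of compact Hausdorff spaces induces an isomorphism on $H^1$ and an injection on $H^2$, in integral \v Cech cohomology. Hence $b_1(\mathcal M_T)=b_1(M)$. Moreover $H^2(\mathcal M_T,\mathbb Z)$ is torsion free, so $\mathcal M_T$ is orientable.
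\end{proof}

\subsection{The fiber class and exceptional classes}
Now let $M$ be irrational ruled, with classes $T,E_1,\dots,E_k$ as after Theorem \ref{classify}. The pairing of $T$ with a surface in $M$ is the degree of its projection to $\Sigma_h$. Since $\pi_2(\Sigma_h)=0$,
\begin{equation}\label{degree}
T\cdot a=0\quad\text{whenever $a$ is represented by a map of $S^2$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{intro2}]
By Theorem \ref{exist}, some $\Theta\in\mathcal M_T$ has only rational components. An irreducible curve $D$ with $T\cdot D<0$ would be one of these components, contrary to \eqref{degree}. So $T$ is $J$-nef. Now (1) and (2) follow from Proposition \ref{fibers} and Theorem \ref{base}, and (3) follows from Proposition \ref{fibers} and \eqref{degree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro1}]
By \eqref{degree}, an exceptional class $E$ lies in $T^\perp$, which is spanned by $T,E_1,\dots,E_k$. Then $E^2=-1$ gives $E=bT\pm E_i$, and $K\cdot E=-1$ gives $E=E_i$ or $E=T-E_i$. By Theorem \ref{exist}, both $\mathcal M_E$ and $\mathcal M_{T-E}$ are nonempty.

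Fix $\Theta^*\in\mathcal M_{T-E}$ and $x\in|\Theta^*|$. For any $\Theta\in\mathcal M_E$, the sum $\Theta+\Theta^*$ is the unique fiber through $x$. This determines $\Theta$. Its components are embedded spheres of negative square by Lemma \ref{tree} and \eqref{negative}.
\end{proof}

\section{Rational surfaces}
In this section we prove Theorem \ref{intro3}. Let $C$ and $e$ be as in its statement, and put $n=e^2$. By area, the only element of $\mathcal M_e$ that contains $C$ is $C$ itself.

If $n<0$, every element of $\mathcal M_e$ contains $C$, so $\mathcal M_e$ is a point. If $n\ge0$, then $e$ is a symplectic sphere class, and it is $J$-nef by positivity of intersections. For $n=0$, Theorem \ref{base} gives $\mathcal M_e\cong S^2$. From now on $n>0$ and $l=n+1$.

\subsection{A sphere meeting $C$ once}

\begin{lemma}\label{dual}
There is a smooth $J$-holomorphic sphere $B\ne C$ with $B^2\ge0$ and $B\cdot C=1$.
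\end{lemma}
\begin{proof}
Apply Theorem \ref{classify}(1). The conic does not occur, because $e$ is primitive. So the line or fiber class is a symplectic sphere class $a$ with $a^2\ge0$ and $a\cdot e=1$.

A class of negative square contains at most one irreducible curve, so there are only countably many negative curves. Choose $x\in M\setminus C$ on none of them. Take a subvariety in class $a$ through $x$ as in Theorem \ref{exist}, and let $B$ be a component through $x$. Then $B$ is rational, $B\ne C$ and $B^2\ge0$. Nefness of $e$ gives $0\le B\cdot e\le a\cdot e=1$, and the light cone lemma excludes $B\cdot e=0$. Hence $B$ meets $C$ at a single point $q$, where it is smooth and transverse to $C$.

Let $p$ be any other point of $B$. Choose $\Theta\in\mathcal M_e$ through $p$ and through $n$ distinct points of $C\setminus\{q\}$. As $p\notin C$, we have $\Theta\neq C$, so $\Theta$ meets $C$ in those $n$ points only. It therefore misses $q$ and does not contain $B$. Now $B\cdot\Theta=1$ shows that $B$ is smooth at $p$.
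\end{proof}

The class $[B]$ is $J$-nef. Hence so is $s=e+[B]$, and $s^2>0$. Smoothing the single positive transverse double point of $C\cup B$ gives an embedded symplectic sphere in class $s$. By Lemma \ref{smooth}, there is a smooth $J$-holomorphic sphere $S$ in class $s$.

\subsection{The homeomorphism $\mathcal M_e\cong\mathbb CP^l$}
We have $S\cdot e=l$. Since $\omega(s)>\omega(e)$, no element of $\mathcal M_e$ contains $S$. So there is a map
$$\rho:\mathcal M_e\longrightarrow\Sym^lS\cong\mathbb CP^l,\qquad \rho(\Theta)=\sum_{p\in S}(\Theta\cdot S)_p\,p.$$

\begin{theorem}
The map $\rho$ is a homeomorphism.
\end{theorem}
\begin{proof}
Continuity follows from Lemma \ref{continuous}, applied to small disjoint disks in $S$ around the points of $\rho(\Theta)$. By Theorem \ref{exist}, the image contains every sum of $l$ distinct points. Such sums are dense and the image is compact, so $\rho$ is onto.

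Suppose $\rho(\Theta)=\rho(\Theta')$ with $\Theta\ne\Theta'$. Write $\Theta=A+X$ and $\Theta'=A+X'$, where $X$ and $X'$ have no common component. Then $X$ and $X'$ are homologous and nonempty, and they have the same local index with $S$ at every point. Summing Lemma \ref{contact} over the points of $S$ gives
$$X\cdot e-X\cdot A=X\cdot X'\ge X\cdot S=X\cdot e+X\cdot B.$$
Thus $X\cdot A+X\cdot B\le0$. If $A$ is empty, this sum is $e\cdot B=1$. If $A$ is nonempty, then $X\cdot A\ge1$ by Lemma \ref{connected}, while $X\cdot B\ge0$. Both cases are impossible, so $\rho$ is injective.

A continuous bijection from a compact space to a Hausdorff space is a homeomorphism.
\end{proof}

This completes the proof of Theorem \ref{intro3}.

\end{document}
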